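# The energy identity does not select solutions of polyconvex gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $m,n\ge2$ we construct one smooth strongly polyconvex function on $\mathbb R^{m\times n}$ whose $L^2$ gradient flow has three properties. Every smooth map, of any size, is a uniform limit of nowhere $C^1$ Lipschitz solutions with the same boundary values. For a dense set of initial data, infinitely many such solutions satisfy the exact energy identity, both locally and globally. On the torus, this nonuniqueness occurs even for small $C^1$ data with a classical solution, and we find the sharp threshold: weak–strong uniqueness holds if $Du_0$ has modulus of continuity $|\log r|^{-\gamma}$ with $\gamma>1/2$, and fails for $\gamma=1/2$.

## 1. Introduction

Let $m,n\ge 2$, and let $\Omega$ be a bounded open subset of $\mathbb R^n$ or the torus $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$. The $L^2$ gradient flow of $\mathcal E(u)=\int_\Omega F(Du)\,dx$ is
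$$u_t=\operatorname{div}DF(Du),\qquad u:\Omega\times(0,T)\to\mathbb R^m.\tag{1}$$
We take $F$ smooth and *strongly polyconvex*: for some $\nu>0$, $F(A)-\frac\nu2|A|^2$ is a convex function of the minors of $A$. Classical solutions satisfy the local energy identity
$$\partial_tF(Du)+|u_t|^2=\operatorname{div}\big(DF(Du)^Tu_t\big).\tag{2}$$
If the boundary values do not depend on time, they also satisfy
$$\mathcal E(u(t))+\int_s^t\!\!\int_\Omega|u_t|^2=\mathcal E(u(s)).\tag{3}$$

### Previous results

Müller and Šverák [MS] constructed time-independent Lipschitz solutions that are nowhere $C^1$, with $F$ quasiconvex. Székelyhidi [Sz] did so with $F$ polyconvex. Müller, Rieger and Šverák [MRS] obtained irregular solutions of the forced flow with zero data.

Following [Y1], Yan [Y2] found a strongly polyconvex $F$ on $\mathbb R^{2\times2}$ with the following property. For $\phi\in C^1_0(\Omega)$ and $|\epsilon|<\epsilon_0(\phi)$, equation (1) has infinitely many nowhere $C^1$ Lipschitz solutions with zero initial and boundary data and $u(T)=\epsilon\phi$. The strongest result I know is that of Guo, Kim and Yan [GKY] (see also [Y3]). It gives infinitely many nowhere $C^1$ Lipschitz solutions for all $m,n\ge2$, for certain smooth data.

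These nonuniqueness theorems have two limitations. First, the prescribed map must come from a subsolution with values in a fixed bounded set. Second, the solutions are not shown to dissipate energy. Those with zero or affine data cannot do so, because they start at the unique minimizer of $\mathcal E$. This leaves open whether (2) and (3) restore uniqueness.

### New results

A *solution* is a distributional solution $u\in C([0,T);L^2)$ of (1) with $Du$ bounded and $u_t\in L^2$ on bounded time intervals. We call it

- an *energy solution* if (2) holds in distributions and (3) holds for **all** $0\le s<t<T$;
- *dissipative* if (2) holds with "$\le$" and $\mathcal E(u(t))\le\mathcal E(u(0))$ for a.e. $t$;
- *wild* if there is $\delta>0$ such that, for **every** $t\in(0,T)$, the essential oscillation of $Du(\cdot,t)$ on every ball in $\Omega$ is at least $\delta$.

For all $m,n\ge2$ we construct a smooth $F$ on $\mathbb R^{m\times n}$ such that
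$$F(A)-\tfrac12|A|^2\ \text{ is polyconvex, nonnegative, and zero for }|A|\le2,\tag{4}$$
and such that the following three theorems hold.

**Theorem 1 (arbitrary data).** *Let $\Omega\subset\mathbb R^n$ be bounded and open, $T<\infty$, $\bar u\in C^2([0,T];C^1(\mathbb R^n;\mathbb R^m))$ and $\varepsilon>0$. There are infinitely many wild Lipschitz solutions $u$ that satisfy (2), equal $\bar u$ on all of $\partial(\Omega\times(0,T))$, and obey*
$$\|u-\bar u\|_\infty+\|u_t-\bar u_t\|_\infty<\varepsilon.\tag{5}$$
*If $\bar u_t=0$ on $\partial\Omega$, they satisfy (3) for all $0<s<t<T$. One may take $T=\infty$ if $\bar u$ is independent of $t$ for large $t$.*

The choice $\bar u=t\phi/T$ gives the main theorem of [Y2] in all dimensions, without smallness, and with the energy identities at positive times. For zero data the identity cannot extend to $s=0$. It does extend after an arbitrarily small uniform change of the initial datum.

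**Theorem 2 (nonuniqueness of energy solutions).** *In the setting of Theorem 1, suppose $\bar u_t=0$ on $\partial\Omega$. Then there is a Lipschitz map $u_0$ for which infinitely many wild Lipschitz energy solutions satisfy $u(0)=u_0$, $u=\bar u$ on $\partial\Omega$, and (5).*

In particular, the data with infinitely many global energy solutions of the zero Dirichlet problem are dense in $C_0(\Omega;\mathbb R^m)$.

Put $\ell(r)=\log(3+1/r)$. Let $\mathcal X_\gamma$ be the set of $u_0\in C^1(\mathbb T^n;\mathbb R^m)$ such that, for some constant $C$,
$$\|Du_0\|_\infty\le1,\qquad |Du_0(x)-Du_0(y)|\le C\,\ell(|x-y|)^{-\gamma}.$$
By (4), the heat flow $\mathrm e^{t\Delta}u_0$ of such a datum is a global energy solution, smooth for $t>0$.

**Theorem 3 (sharp weak–strong uniqueness).** *Let $\Omega=\mathbb T^n$.*

*(a) If $\gamma>1/2$ and $u_0\in\mathcal X_\gamma$, then $\mathrm e^{t\Delta}u_0$ is the only dissipative solution with datum $u_0$.*

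*(b) There are $u_0\in\mathcal X_{1/2}$, arbitrarily small in $C^1$, that also have infinitely many wild energy solutions on $(0,\infty)$.*

We impose no growth bound on $F$. It is a locally finite sum, and its partial sums $F_k$ satisfy (4) and $|DF_k(A)|\le C_k(1+|A|)$. The proofs give Theorem 3 for every $F_k$ with $k\ge1$. They give Theorems 1 and 2 for $F_k$ once $k$ is large in terms of $\Omega$ and $\bar u$.

### Method and credit

We treat the energy density as an additional unknown. The main new tool, Lemma 8, shows that it can oscillate freely while the local energy balance is kept exactly.

The five-point configuration in §3 is Székelyhidi's [Sz]. We add a sixth point and verify all the inequalities. Obtaining openness from generic Hessians is an idea of [MS, Sz], which we carry out by a controllability argument. The underlying plane waves are like those of [GKY]. Convex integration at every time, and its use to produce initial data, follow De Lellis and Székelyhidi [DS]; see [SW] for density of such data for the Euler equations. Theorem 3(a) uses a weighted form of the relative energy method [Da, KS].

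**Reduction.** The proof of Theorem 3(a) uses only (4). For the other statements it suffices to treat $m\in\{2,3\}$. For larger $m$, split the rows into groups of two or three and add the corresponding integrands. The system then decouples, and the energy identities add. So we assume $m\in\{2,3\}$ in §§3–6.

## 2. Flexible sets

In this section $F$ is any smooth strongly polyconvex function. Put $\mathcal Z=\mathbb R^{m\times n}\times\mathbb R^{m\times n}\times\mathbb R$ and
$$K=\{(A,DF(A),F(A))\},\qquad V_\xi=\{(a\otimes\xi,M,s):M\xi=0\},\qquad\Lambda=\bigcup_{\xi\ne0}V_\xi .$$
A bounded open set $\mathcal U\subset\mathcal Z\setminus K$ is *flexible* if there is $c>0$ such that each $Z\in\mathcal U$ admits $C\in\Lambda$ with
$$[Z-C,Z+C]\subset\mathcal U,\qquad |C|\ge c\operatorname{dist}(Z,K).$$

Let $Z=(A,B,e)$ and $\xi\neq0$. The function $a\mapsto F(A+a\otimes\xi)$ is uniformly convex. Hence
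$$DF(A+a\otimes\xi)\xi=B\xi\tag{6}$$
has a unique solution $a$, which is smooth in $(\xi,Z)$. Equivalently, $Z+V_\xi$ meets $K$ in exactly one point $\pi_\xi Z$. For $0<\lambda<1$ set
$$\Phi_{\xi,\lambda}(Z)=(1-\lambda)Z+\lambda\pi_\xi Z,\qquad \mathcal R(O)=\bigcup_{\xi\neq0,\ 0<\lambda<1}\Phi_{\xi,\lambda}(O).$$
The map $\Phi_{\xi,\lambda}$ fixes $K$. It is a diffeomorphism of $\mathcal Z$, with inverse $Z\mapsto(Z-\lambda\pi_\xi Z)/(1-\lambda)$. So if $O$ is bounded, open and disjoint from $K$, then so is $\mathcal R(O)$.

**Lemma 4.** *Let $\mathcal U_0$ be flexible or empty, and let $O\subset\mathcal Z\setminus K$ be bounded and open. If $\mathcal U=\mathcal U_0\cup\mathcal R(O)$ contains $\overline O$, then $\mathcal U$ is flexible.*

*Proof.* It suffices to consider $Z=\Phi_{\xi,\lambda}(Y)$ with $Y\in O$. By compactness there are $\lambda_0\in(0,1)$ and $\rho>0$ such that $\operatorname{dist}(Z,\partial\mathcal U)>\rho$ whenever $\lambda\le\lambda_0$. In that case take any $C\in\Lambda$ of length $\rho$.

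If $\lambda>\lambda_0$, take $C=\frac12\lambda_0(1-\lambda)(\pi_\xi Y-Y)$. Then $[Z-C,Z+C]\subset\mathcal R(O)$ and $|C|=\frac12\lambda_0|Z-\pi_\xi Y|$. ∎

## 3. The integrand

### 3.1. Six points

Write $\det A$ for the upper left $2\times2$ minor, and put $(p,q)^\perp=(q,-p)$. First let $m=n=2$, and take the following data.

| $i$ | $\xi_i$ | $a_i$ | $c_i$ | $f_i$ | $d_i$ |
|---|---|---|---|---|---|
| 1 | $(1,1)$ | $(1,-1)$ | $(100,70)$ | $0$ | $-76$ |
| 2 | $(1,2)$ | $(1,-2)$ | $(-50,-20)$ | $10$ | $64$ |
| 3 | $(1,0)$ | $(1,-3)$ | $(-230,-130)$ | $-420$ | $-82$ |
| 4 | $(1,1)$ | $(-3,7)$ | $(360,190)$ | $243$ | $76$ |
| 5 | $(1,2)$ | $(0,-1)$ | $(-180,-110)$ | $-3$ | $-79$ |

The pairs $C_i=(a_i\otimes\xi_i,\ c_i\otimes\xi_i^\perp)$ sum to zero. Define $(A_i,B_i)=C_1+\dots+C_{i-1}+2C_i$. With rows separated by semicolons,
$$\begin{aligned}
A_1&=(2,2;-2,-2),& B_1&=(200,-200;140,-140),\\
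A_2&=(3,5;-5,-9),& B_2&=(-100,0;-10,-30),\\
A_3&=(4,3;-9,-5),& B_3&=(0,410;30,210),\\
A_4&=(-3,-3;8,9),& B_4&=(720,-540;410,-300),\\
A_5&=(0,0;-1,-2),& B_5&=(-360,180;-220,110).
\end{aligned}$$
Add the point $A_0=0$, $B_0=(4,5)\otimes(19,-9)$, $f_0=1$, $d_0=0$. For $0\le i,j\le5$ put
$$\Gamma_{ij}=f_j-f_i-B_i:(A_j-A_i)-d_i\det(A_j-A_i).$$
Direct computation gives
$$(\Gamma_{ij})=\begin{pmatrix}0&19&31&13&7&1\\1&0&2&16&3&9\\139&2&0&6&559&1\\905&72&2&0&1&1761\\26&37&1&3&0&60\\4&301&4&1&2&0\end{pmatrix}.$$
Thus $\Gamma_{ij}\ge1$ for $i\ne j$.

For $n>2$ or $m=3$, pad all vectors with zeros, with one exception: if $m=3$, the third entries of $a_1$ and $a_4$ are $1$ and $-1$. Since $\xi_1=\xi_4$, we still have $\sum C_i=0$. The matrix $\Gamma$ is unchanged. In all cases
$$a_1,a_2,a_4,a_5\ \text{ span }\mathbb R^m.\tag{7}$$

Let $H_1,\dots,H_5$ be symmetric positive definite operators on $\mathbb R^{m\times n}$, to be chosen. Put
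$$q_i(A)=\kappa\sqrt{\kappa^2+H_i(A-A_i):(A-A_i)}-\kappa^2,$$
where $\kappa>0$ is so small that $q_i(A_j)\le\frac12$ for all $i,j$. The Hessian of $q_i$ is positive definite everywhere and equals $H_i$ at $A_i$. For $1\le i\le5$ define
$$Q_i(A)=f_i-f_0-B_0:A+B_i:(A-A_i)+d_i\det(A-A_i)+q_i(A),$$
$$X_i=(A_i,DQ_i(A_i),Q_i(A_i))=(A_i,\ B_i-B_0,\ \Gamma_{0i}).$$

Let $(P_i)$ be the 5-periodic solution of $P_{i+1}=\frac12(P_i+X_i)$. The first two components of $P_i$ are $(0,-B_0)+C_1+\dots+C_{i-1}$. Hence $X_i-P_i\in V_{\xi_i}\setminus\{0\}$. Moreover
$$P_1=\tfrac1{31}\sum_{i=1}^5 2^{i-1}X_i=\big(0,-B_0,\tfrac{205}{31}\big).$$
By the recursion, no $P_i$ has an integer last component.

### 3.2. Openness

**Lemma 5.** *The $H_i$ can be chosen so that the following holds for some $\rho_0>0$. Every smooth strongly polyconvex function that equals $Q_i$ on $\{|A-A_i|<r\}$, $1\le i\le5$, has a flexible set containing the ball of radius $\rho_0$ about $P_1$. Here $\rho_0$ depends only on $r>0$ and the $Q_i$.*

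*Proof.* For such a function, $\pi_{\xi_i}P_i=X_i$. Hence $P_i\notin K$ and $P_{i+1}=\Phi_{\xi_i,1/2}(P_i)$.

Follow this cycle for $q=5(4m+2)$ steps, starting at $P_1$. Regard the parameters $(\xi,\lambda)$ of the individual steps as independent controls. We claim that, for suitable $H_i$, the endpoint has surjective derivative with respect to the controls. Each step is a diffeomorphism, so it suffices to check this for $4m+1$ rounds from $P_4$ to $P_4$. A round consists of the steps $4,5,1,2,3$.

*Step 1: splitting the linearization.* Let $E$ be the space of pairs of matrices supported in the first two columns. Let $E'$ be the corresponding space for the other columns. Take $H_i$ block diagonal, equal to $h_i\,\mathrm{Id}$ on the last $n-2$ columns, with $h_3=2$ and $h_i=1$ otherwise.

At $(A,B,e)$ use $\alpha=\delta e-B:\delta A$ as the last tangent coordinate. With the controls fixed, each step multiplies $\alpha$ by $\frac12$. Indeed, if $(A',B',F(A'))=\pi_\xi(A,B,e)$, the new value is
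$$\tfrac12(\delta e+B':\delta A')-\tfrac14(B+B'):(\delta A+\delta A')=\tfrac12\alpha+\tfrac14(B'-B):(\delta A'-\delta A).$$
The last term vanishes because $\delta A'-\delta A=\delta a\otimes\xi$ and $(B'-B)\xi=0$. By (6), the linearized steps also preserve $E$ and $E'$. So they are block diagonal on $E\oplus E'\oplus\mathbb R$.

*Step 2: the block $E'$.* Vary $\xi_i$ by $s_i\in\{0\}\times\mathbb R^{n-2}$. Linearizing (6) gives $\delta a=0$. Only $E'$ is affected, and there the linearized step is
$$(\delta A,\delta B)\mapsto\Big(\delta A+a_i\otimes s_i,\ \tfrac12(\delta B+h_i\,\delta A)+h_i\,a_i\otimes s_i\Big).$$
Take $s_3=0$ and put $Y=\delta B-\delta A$. Steps $4,5,1,2$ halve $Y$, and by (7) they can move $\delta A$ to any value. Step 3 keeps $\delta A$ and replaces $Y$ by $\frac12(Y+\delta A)$. Two rounds therefore reach every pair
$$(\delta A,Y)=\big(A^{(2)},\ 2^{-6}A^{(1)}+\tfrac12A^{(2)}\big),$$
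with $A^{(1)},A^{(2)}$ arbitrary. This is all of $E'$.

*Step 3: the block $E\oplus\mathbb R$.* Give $E$ the symplectic form $B:A'-B':A$. The subspace $E_i=\{(a\otimes\xi_i,c\otimes\xi_i^\perp)\}$ is Lagrangian. So is the graph $\mathcal G_i\subset E$ of $D^2Q_i(A_i)$. These two subspaces are complementary by the Legendre–Hadamard condition. The linearized step $T_i$ is the identity on $\mathcal G_i$ and $\frac12$ on $E_i$. Hence $\sqrt2\,T_i$ is symplectic.

We have $E_1=E_4$, $E_2=E_5$ and $E=E_1\oplus E_2$. In dual bases of $E_1$ and $E_2$,
$$T_i=\begin{pmatrix}\frac12I&S_i\\0&I\end{pmatrix}\ \ (i=1,4),\qquad T_i=\begin{pmatrix}I&0\\S_i&\frac12I\end{pmatrix}\ \ (i=2,5).$$
The symmetric matrix $S_i$ is a chart coordinate for $\mathcal G_i$ in the Lagrangian Grassmannian. As $H_i$ varies, $S_i$ therefore ranges over a nonempty open set.

Fix $H_3$ and put $\mathcal T=T_3T_2T_1T_5T_4$. We want:
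$$C_3\text{ is a cyclic vector for }\mathcal T,\text{ and }2^{-5}\text{ is not an eigenvalue of }\mathcal T.\tag{8}$$
This is the nonvanishing of a polynomial in $(S_1,S_2,S_4,S_5)$. It suffices to achieve it with unrestricted symmetric matrices.

Write $U(S)$ and $L(S)$ for the upper and lower block unipotent matrices with off-diagonal block $S$. Then
$$4T_2T_1T_5T_4=L(S_2')U(S_1')L(S_5')U(S_4'),$$
where $S_i'$ is a fixed nonzero multiple of $S_i$. A symplectic matrix with invertible upper left block $P$ has the form $L(S)\operatorname{diag}(P,P^{-T})U(S')$ with $S,S'$ symmetric. The upper left block of $U(S_1')L(S_5')$ is $I+S_1'S_5'$. This block is arbitrary, because every real square matrix is a product of two real symmetric matrices (Frobenius; see [Bo]). So the product above attains every symplectic matrix with invertible upper left block. Consequently $2^{5/2}\mathcal T$ covers a nonempty open subset of $\mathrm{Sp}(E)$.

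Some element of $2^{-5/2}\mathrm{Sp}(E)$ satisfies (8). To see this, take a diagonal element with distinct eigenvalues different from $2^{-5}$, and conjugate it, using that $\mathrm{Sp}(E)$ is transitive on $E\setminus\{0\}$. Since $\mathrm{Sp}(E)$ is a connected analytic manifold, the elements satisfying (8) are dense. So (8) can be achieved.

Now vary $\lambda$ in step 3 of a round. This produces the tangent vector $X_3-P_3$ at $P_4$, with coordinates $(2C_3,0,\alpha_3)$. The number $\alpha_3$ is an integer minus the last component of $P_3$, so $\alpha_3\neq0$. By (8), $(2C_3,\alpha_3)$ is cyclic for $\mathcal T\oplus2^{-5}$. The variations in the $4m+1$ rounds thus span $E\oplus\mathbb R$. This proves the claim.

*Step 4: the flexible set.* Restrict the controls to a compact neighbourhood of their reference values. Take it so small that every projection that occurs has first component within distance less than $r$ of the corresponding $A_i$. By uniqueness in (6), the trajectories then depend only on the $Q_i$.

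Let $\mathcal C_j$ be the compact set of states reached from $P_1$ in $j$ steps. By the claim, $\mathcal C_q$ contains the closure of an open ball $O_0$ about $P_1$. Let $\rho_0$ be its radius. This ball is disjoint from $K$, since $\mathcal C_q$ is. Choose open sets inductively with
$$\mathcal C_j\subset O_j\Subset\mathcal R(O_{j-1}),\qquad 1\le j<q.$$
Then $\overline{O_0}\subset\mathcal C_q\subset\mathcal R(O_{q-1})$. So $O=\bigcup_{j<q}O_j$ satisfies $\overline O\subset\mathcal R(O)$, and Lemma 4 applies. ∎

### 3.3. Gluing at all scales

Fix these $H_i$.

**Lemma 6.** *There is $r\in(0,1)$ with the following property. For every smooth $\Psi$ on $\mathbb R^{m\times n}$ and all large $N$, there is a smooth, convex, Lipschitz function $G\ge0$ on $\mathbb R^{m\times n}\times\mathbb R$ such that $G(A,d)=0$ for $|A|,|d|\le r$, and*
$$G(A,\det A)+\Psi(A)/N=Q_i(A)\qquad\text{for }|A-A_i|\le r,\ 1\le i\le5.$$

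*Proof.* Write $Q_i(A)=g_i(A,\det A)$, where $g_i$ is an affine function plus $q_i(A)$. Put $g_0=0$. At $(A_j,\det A_j)$ we have $g_j-g_i\ge\Gamma_{ij}-\frac12\ge\frac12$ for $i\ne j$. Choose $r$ so that these differences are at least $\frac14$ on the sets in the statement.

Let $\mathrm{Mx}$ be the convolution of $\max(t_0,\dots,t_5)$ with an even mollifier supported in $[-\frac1{16},\frac1{16}]^6$. It is smooth, convex, Lipschitz, nondecreasing in each variable, and at least the maximum. It equals $t_j$ wherever $t_j$ exceeds the other variables by $\frac18$.

Take $\zeta\in C_c^\infty(\mathbb R^{m\times n})$ equal to $1$ on the five balls, and set
$$G=\mathrm{Mx}\big(0,\ g_1-\zeta\Psi/N,\ \dots,\ g_5-\zeta\Psi/N\big).$$
For large $N$ each argument is convex, since $D^2q_i>0$, and $|\zeta\Psi/N|\le\frac18$. The assertions follow. ∎

Put $L=20/r$ and $F_0=\frac12|A|^2$. For $k\ge1$, apply Lemma 6 to $\Psi=L^{-2k}F_{k-1}(L^k\,\cdot)$ to obtain $N_k\ge1$ and $G_k$. Set
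$$F_k(A)=F_{k-1}(A)+N_kL^{2k}\,G_k\big(L^{-k}A,\ L^{-2k}\det A\big),\qquad F=\lim_k F_k .$$
The sum is locally finite in the variables $(A,d)$. Thus $F=\frac12|A|^2+G(A,\det A)$ with $G\geq0$ smooth and convex. Also $F=F_k$ on $\{|A|\le20L^k\}$ for $k\ge0$, so (4) holds.

Since $|A_i|+r<20$, the function $F(L^k\,\cdot)/(N_kL^{2k})$ satisfies the hypothesis of Lemma 5 for every $k\ge1$. The linear map
$$\mathcal D_k(A,B,e)=(L^kA,\ N_kL^kB,\ N_kL^{2k}e)$$
preserves $\Lambda$ and carries the flexible sets of this function to flexible sets of $F$.

Finally, $B_0$ has rank one. Rotate the first two space coordinates so that its kernel contains the first basis vector $\mathbf e_1$. This preserves $|A|$ and $\det A$. We have proved:

**Proposition 7.** *The function $F$ satisfies (4). There is $P_*=(0,R_*,e_*)$, with $R_*\mathbf e_1=0$ and $e_*>0$, such that for every $k\ge1$ the set $\mathcal D_k\{|Z-P_*|<\rho_0\}$ lies in a flexible set of $F$.*

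## 4. Convex integration with exact energy balance

Let $I=(T_0,T)$, where $T\le\infty$. A *subsolution* is a triple $(u,B,e)$ such that $u,Du,B,e$ and their first time derivatives are continuous on $\Omega\times I$, and
$$u_t=\operatorname{div}B,\qquad e_t=B:Du_t .\tag{9}$$
We write $z=(Du,B,e)$. By (9), in distributions,
$$e_t+|u_t|^2=\operatorname{div}(B^Tu_t).\tag{10}$$
It is a *$\mathcal U$-subsolution* if $z(D\times[\tau,T))\Subset\mathcal U$ for all compact $D\subset\Omega$ and all $\tau\in I$.

A *perturbation supported in $Q$* is a subsolution $(u',B',e')$ with $u'-u,\ B'-B\in C_c^\infty(Q)$ and
$$e'=e+\int_{T_0}^t(B':Du_t'-B:Du_t).\tag{11}$$
The difference $e'-e$ need not vanish at times later than $Q$, but it is independent of $t$ there. Perturbations with disjoint supports can be added. By (10), the balance
$$\int_\Omega e(t)+\int_s^t\!\!\int_\Omega|u_t|^2=\int_\Omega e(s)\tag{12}$$
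passes from a subsolution to each of its perturbations. This includes $s=T_0$ when $e(T_0)$ is given.

**Lemma 8.** *Let $(u,B,e)$ be a subsolution, $Q\Subset\Omega\times I$ an open box, and $\chi\in C_c^\infty(Q)$. Let $C=(a\otimes\xi,M,s)\in V_\xi$ with $|\xi|=1$. There are perturbations $(u^k,B^k,e^k)$ supported in $Q$ such that, uniformly on $\Omega\times I$ as $k\to\infty$,*
$$u^k-u\to0,\qquad u^k_t-u_t\to0,\qquad z^k-z-\chi\cos(k\xi\cdot x)\,C\to0 .$$

*Proof.* By a diagonal argument, it suffices to make the three errors smaller than a given $\varepsilon>0$ for all large $k$.

*Step 1: a small fast loop in time.* Put
$$g=s\chi_t-\chi M:Du_t-\chi_t\,B:(a\otimes\xi)\in C_c(Q).$$
Choose $\tilde g\in C_c^\infty(Q)$ with $\sup_x\int_I|g-\tilde g|\,dt<\varepsilon/2$.

Fix unit vectors $b\in\mathbb R^m$ and $\eta\perp\xi$. Let $\varphi\in C_c^\infty(Q)$ equal $\eta\cdot x$ near $\operatorname{supp}\tilde g$. Then $S=b\otimes(\partial_\eta\varphi\,\xi-\partial_\xi\varphi\,\eta)$ is divergence free and equals $b\otimes\xi$ on $\operatorname{supp}\tilde g$. For large $\mu$ set
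$$\tilde B=B+\mu^{-1}\cos(\mu^2t)\,S,\qquad \tilde a=\chi a+2\mu^{-1}\tilde g\sin(\mu^2t)\,b,$$
$$\mathcal J=\int_{T_0}^t\big[\chi M:Du_t+\tilde B:(\tilde a_t\otimes\xi)\big].$$
The integrand is supported in $Q$ and equals
$$s\chi_t-g+2\tilde g\cos^2(\mu^2t)+B:(b\otimes\xi)\,\partial_t\big(2\mu^{-1}\tilde g\sin(\mu^2t)\big)+O(\mu^{-1}).$$
Since $B_t$ is continuous, integration by parts shows that the term containing $B$ contributes $O(\mu^{-1})$. Hence
$$|\mathcal J-s\chi|\le\varepsilon/2+O(\mu^{-1}).\tag{13}$$

*Step 2: a much faster wave in space.* Let $c_k=\cos(k\xi\cdot x)$ and
$$\Psi=-k^{-2}c_k\,\tilde a\otimes\xi,\qquad W_{ij}=k^{-1}\sum_l\partial_l\big[\chi\sin(k\xi\cdot x)(M_{ij}\xi_l-M_{il}\xi_j)\big].$$
Then $\operatorname{div}W=0$. Define
$$u^k=u+\operatorname{div}\Psi,\qquad B^k=\tilde B+\Psi_t+W,$$
and define $e^k$ by (11). This is a perturbation supported in $Q$.

For fixed $\mu$, up to errors $O(1/k)$, we have $u^k=u$, $u^k_t=u_t$ and
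$$Du^k=Du+c_k\,\tilde a\otimes\xi,\qquad Du^k_t=Du_t+c_k\,\tilde a_t\otimes\xi,\qquad B^k=\tilde B+c_k\chi M .$$
The coefficient of $c_k^2$ in $B^k:Du^k_t$ is $\chi\,\tilde a_t\cdot M\xi=0$. Therefore
$$e^k-e=c_k\mathcal J+O(\mu^{-1})+O_\mu(k^{-1}).$$
In view of (13), it remains to fix $\mu$ large and then take $k$ large. ∎

Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega;\mathcal Z)$. Let $\|f\|_w=\sum_l2^{-l}|\langle f,\phi_l\rangle|$, where $(\phi_l)$ is dense in the unit ball. This norm induces the weak topology on bounded sets.

**Lemma 9.** *Let $\mathcal U$ be flexible. There is $c_1>0$ with the following property. Let $(u,B,e)$ be a $\mathcal U$-subsolution, let $D\subset\Omega$ be compact, and let $J$ be a compact subset of an open interval $I'\subset I$. Then there are perturbations supported in $\Omega\times I'$, all $\mathcal U$-subsolutions, such that:*

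1. *$u^k\to u$ and $u^k_t\to u_t$ uniformly, and $e^k\to e$ uniformly on $\Omega\times(I\setminus I')$;*
2. *$\sup_{t\in I}\|z^k(t)-z(t)\|_w\to0$;*
3. *$\|z^k(t)-z(t)\|^2\ge c_1\int_D\operatorname{dist}^2(z(x,t),K)\,dx$ for all $t\in J$.*

*Proof.* We may assume $|D|>0$. The function $d=\operatorname{dist}(z,K)$ is positive and continuous. By flexibility and compactness, every sufficiently small box $Q$ near $D\times J$ admits $C_Q\in V_{\xi_Q}$, with $|\xi_Q|=1$, such that
$$|C_Q|\ge\tfrac c2\sup_Qd,\qquad z(\overline Q)+[-1,1]C_Q\subset\mathcal U .$$

Cover $D$ by grid cubes of small side $h$, and cut each cube into two halves. Multiply one half by the time intervals $(lh,(l+1)h)$, $l\in\mathbb Z$. Multiply the other half by these intervals shifted by $h/2$. Keep the finitely many boxes whose time interval meets $J$. They are disjoint, and for small $h$ they are compactly contained in $\Omega\times I'$.

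In each box take $\chi_Q\in C_c^\infty(Q;[0,1])$ equal to $1$ on the closed concentric box of half the size. For each $t\in J$ and each grid cube, some $\chi_Q(\cdot,t)$ equals $1$ on a fraction $2^{-n-1}$ of that cube.

Apply Lemma 8 in all the boxes. Then
$$z^k=z+\sum_Q\chi_Q\cos(k\xi_Q\cdot x)\,C_Q+o(1)$$
uniformly, and $z^k=z$ outside a fixed set $D'\times[\tau,T)$ with $D'\subset\Omega$ compact. So $z^k$ is a $\mathcal U$-subsolution for large $k$, and assertions 1 and 2 hold. Finally, uniformly in $t$,
$$\|z^k(t)-z(t)\|^2\to\tfrac12\sum_Q|C_Q|^2\int_\Omega\chi_Q^2\,dx .$$
For small $h$, $d(\cdot,t)$ varies by at most a factor $2$ on each grid cube. This gives assertion 3 for large $k$, with $c_1$ depending only on $c$ and $n$. ∎

**Proposition 10.** *Let $\mathcal U$ be flexible, let $(u,B,e)$ be a $\mathcal U$-subsolution on $I=(0,T)$, and let $\varepsilon>0$. There are infinitely many wild maps $u^\infty$ with bounded gradient that satisfy (1), (2) and*
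$$\|u^\infty-u\|_\infty+\|u^\infty_t-u_t\|_\infty<\varepsilon,$$
*and for which $u^\infty-u$, extended by zero outside $\Omega\times I$, is Lipschitz. They satisfy (3) for every pair $s<t$ in $I$ for which (12) holds. The same is true for $s=0$ if (12) holds with $e(0)=F(Du(0))$.*

*Proof.* Let $|Z|\le M_0$ on $\mathcal U$. Choose $\delta>0$ so that $D^2F(A)-D^2F(A')$ has operator norm at most $\frac12$ whenever $|A|\le M_0$ and $|A-A'|\le2\delta$. Let $(\beta_j)_{j\geq0}$ list a countable base of balls $\beta_j\Subset\Omega$, each repeated infinitely often.

*Step 1: the regular states form compact sets.* Let $\mathcal S_j$ be the set of measurable maps $\Omega\to\mathcal Z$, bounded by $M_0$, whose restriction to $\beta_j$ has the form $(Dv,DF(Dv),F(Dv))$ with
$$\operatorname*{ess\,osc}_{\beta_j}Dv\le\delta,\qquad \|\operatorname{div}DF(Dv)\|_{L^\infty(\beta_j)}\le j .$$
We claim that $\mathcal S_j$ is weakly compact in $L^2$.

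Take a sequence of such maps $v_l$. After subtracting constants and passing to a subsequence, $v_l$ converges uniformly and $|Dv_l-\bar A|\le2\delta$ for a fixed $\bar A$ with $|\bar A|\le M_0$. For $w=v_l-v_{l'}$ we have
$$DF(Dv_l)-DF(Dv_{l'})=H(x)Dw,$$
where $H$ is symmetric and within $\frac12$ of $D^2F(\bar A)$. The Legendre–Hadamard condition and Plancherel's theorem give $\int HD\phi:D\phi\ge\frac12\int|D\phi|^2$ for $\phi\in H^1_0(\beta_j)$. Testing with $\zeta^2w$, where $\zeta\in C_c^\infty(\beta_j)$, yields
$$\int|D(\zeta w)|^2\le C_{\zeta,j}\big(\|w\|_\infty+\|w\|_\infty^2\big).$$
So $Dv_l$ converges strongly in $L^2(\beta_j)$, and the defining conditions pass to the limit. This proves the claim.

*Step 2: iteration.* Take compact exhaustions $D_j\uparrow\Omega$ and $J_j\uparrow I$. Start with $z^0=z$. Given a $\mathcal U$-subsolution $z^j$, the set $\{z^j(t):t\in J_j\}$ is compact in $L^2$. It is disjoint from $\mathcal S_j$, because $\mathcal U\cap K=\emptyset$. Let $\rho_j>0$ be the $\|\cdot\|_w$-distance between these two sets.

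By Lemma 9, we can choose a perturbation $z^{j+1}$, again a $\mathcal U$-subsolution, such that $y^j=z^{j+1}-z^j$ satisfies
$$\begin{aligned}
&\|u^{j+1}-u^j\|_\infty+\|u_t^{j+1}-u_t^j\|_\infty<2^{-j-1}\varepsilon,\\
&|\langle y^j(t),z^i(t)\rangle|\le2^{-j}\qquad(i\le j,\ t\in J_j),\\
&\|y^j(t)\|^2\ge c_1\int_{D_j}\operatorname{dist}^2(z^j(t),K)\qquad(t\in J_j),
\end{aligned}\tag{14}$$
and
$$\sup_t\|y^j(t)\|_w\le2^{-j-2}\min_{i\le j}\rho_i .\tag{15}$$
Then $u^j$ and $u^j_t$ converge uniformly, to $u^\infty$ and $u^\infty_t$.

For $t\in J_i$ and $j>i$, the second line of (14) gives
$$\|z^j(t)-z^i(t)\|^2\le\|z^j(t)\|^2-\|z^i(t)\|^2+2^{2-i}.$$
This shows first that the bounded sequence $\|z^j(t)\|^2$ converges, and then that $z^j(t)$ is Cauchy. By the third line of (14), its limit takes values in $K$. Thus, for every $t\in I$,
$$z^j(t)\to z^\infty(t)=\big(Du^\infty,DF(Du^\infty),F(Du^\infty)\big)(t)\quad\text{in }L^2(\Omega).$$
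Passing to the limit in $u^j_t=\operatorname{div}B^j$, (10) and (12) gives (1), (2) and (3). Equation (1) holds on every time slice. The maps $u^j-u\in C_c^\infty(\Omega\times I)$ are uniformly Lipschitz, which gives the assertion about $u^\infty-u$.

*Step 3: wildness.* By (15), $z^\infty(t)\notin\mathcal S_j$ for $t\in J_j$. Suppose that $Du^\infty(t)$ had essential oscillation at most $\delta$ on some ball. Since $u^\infty_t(t)$ is continuous, $z^\infty(t)$ would belong to $\mathcal S_j$ for infinitely many $j$. This is a contradiction, so $u^\infty$ is wild.

In particular $u^\infty\ne u$. Letting $\varepsilon\to0$ gives infinitely many such maps. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Extend $\bar u$ to $-1\le t\le 0$ by its second order Taylor polynomial in $t$. Set
$$B=N_kL^kR_*+\Big(\int_0^{x_1}\bar u_t(s,x_2,\dots,x_n,t)\,ds\Big)\otimes\mathbf e_1,\qquad e=N_kL^{2k}e_*+\int_0^tB:D\bar u_t .$$
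This is a subsolution on $(-1,T)$, and uniformly on $\Omega\times(-1,T)$,
$$\mathcal D_k^{-1}(D\bar u,B,e)=P_*+O(L^{-k}).$$
By Proposition 7, for large $k$ it is a $\mathcal U$-subsolution with $\mathcal U$ flexible. If $\bar u_t=0$ on $\partial\Omega$, then $\bar u_t(t)\in H^1_0(\Omega)$, and (9) gives (12). Now apply Proposition 10 on $(0,T)$. ∎

**Proof of Theorem 2.** Let $z^0$ be the same subsolution on $(-1,T)$. We first make it exact at the single time $0$.

Fix $\tau_j\downarrow0$ with $\tau_0<\min(1,T)$, and a compact exhaustion $D_j\uparrow\Omega$. Apply Lemma 9 repeatedly with $D=D_j$, $J=\{0\}$ and $I'=(-\tau_j,\tau_j)$. Require (14), with $J_j=\{0\}$ and with $\varepsilon/2$ in place of $\varepsilon$. Instead of (15), require
$$|e^{j+1}-e^j|\le2^{-j-2}\min_{i\le j}\rho_i'\quad\text{for }t\ge\tau_j,\qquad\text{where }\ \rho'_i=\operatorname{dist}\big(z^i(D_i\times[0,T)),\partial\mathcal U\big).$$

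Let $(u^*,B^*,e^*)$ be the limit on $(0,T)$. For $t\ge\tau_i$ we have $u^*=u^i$ and $B^*=B^i$. There $e^*-e^i$ is continuous, independent of $t$, and bounded by $\rho_i'/2$. So the limit is a $\mathcal U$-subsolution on $(0,T)$. Also $u^*$ is Lipschitz, equals $\bar u$ on $\partial\Omega$, and satisfies (5) with $\varepsilon/2$.

Put $u_0=u^*(0)$. The argument following (14) shows that $e^j(0)\to F(Du_0)$ in $L^2$. Hence the limit satisfies (12) for all $0\le s<t<T$, with $e^*(0)=F(Du_0)$. Proposition 10, applied with $\varepsilon/2$, completes the proof. ∎

## 6. Proof of Theorem 3(b)

We need a continuous function whose heat flow moves a lot at every point. We build it from imaginary Riesz products, a classical device (see [Zy]).

**Lemma 11.** *There are absolute constants $c,C>0$ with the following property. For each $\varepsilon>0$ there are $t_1\in(0,1)$ and a mean-zero $f\in C(\mathbb T;\mathbb C)$, with $\|f\|_\infty<\varepsilon$ and modulus of continuity $C\ell^{-1/2}$, such that $g=\partial_t\mathrm e^{t\Delta}f$ satisfies*
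$$t|g|+t^2|g_t|+t^3|g_{tt}|\le\frac C{\ell(t)}\qquad(t>0),\tag{16}$$
$$\int_0^{t/2}s\,|g(x,s)|^2\,ds\ge\frac c{\ell(t)}\qquad(x\in\mathbb T,\ 0<t\le t_1).\tag{17}$$

*Proof.* Let $h(y)=\cos y+\cos2y$, and let $N\ge8$ be an integer to be fixed. For $2^j\le k<2^{j+1}$ put
$$a_k=2^{-j},\qquad q_k(x)=\mathrm i\prod_{2^j\le l<k}\big(1+\mathrm i\,2^{-j/2}h(N^lx)\big),\qquad w_k(x)=q_k(x)\,h(N^kx).$$
Then $1/k\le a_k\le2/k$ and $1\le|q_k|\le\mathrm e^2$. The trigonometric polynomial $q_k$ has degree at most $4N^{k-1}$. So the frequencies of $w_k$ have modulus in $[N^k/2,3N^k]$. By telescoping,
$$p_j:=2^{-j/2}\sum_{2^j\le k<2^{j+1}}w_k=\prod_{2^j\le l<2^{j+1}}\big(1+\mathrm i\,2^{-j/2}h(N^lx)\big)-1,$$
so $|p_j|\le\mathrm e^2+1$. Define
$$f=\sum_{j\ge j_0}2^{-j/2}p_j=\sum_{k\ge2^{j_0}}a_kw_k .$$
For large $j_0$ we have $\|f\|_\infty<\varepsilon$. Bernstein's inequality gives
$$|f(x)-f(y)|\le C\sum_j2^{-j/2}\min\big(1,N^{2^{j+1}}|x-y|\big)\le C_N\,\ell(|x-y|)^{-1/2}.$$
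For the last inequality, split the sum where $N^{2^{j+1}}$ passes $|x-y|^{-1/2}$.

Put $\tau_k=tN^{2k}$. By frequency localization,
$$\|(t\Delta)^p\mathrm e^{t\Delta}w_k\|_\infty\le C\min(\tau_k,\tau_k^{-1}),\qquad p=1,2,3,$$
with $C$ independent of $N$. Summing over $k$ gives (16), with a constant depending only on $N$.

Now let $k\ge2^{j_0}$ and $\tau=\tau_k\in[1,2]$. The terms $l\ne k$ contribute at most $C\sum_{l\ne k}l^{-1}N^{-2|l-k|}\le Ca_kN^{-2}$ to $tg$. Also $|q_k'|\le CN^{k-1}$, and the kernel of $t\Delta\mathrm e^{t\Delta}$ has first absolute moment $C\sqrt t$. Hence
$$tg(x,t)=-a_kq_k(x)\big[\tau\mathrm e^{-\tau}\cos(N^kx)+4\tau\mathrm e^{-4\tau}\cos(2N^kx)\big]+O(a_k/N).$$
The two functions of $\tau$ are linearly independent on $[1,2]$, and $\cos y$ and $\cos2y$ have no common zero. So the $L^2([1,2],d\tau/\tau)$ norm of the bracket has a positive absolute lower bound. Fixing $N$ large, we get
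$$\int_{N^{-2k}}^{2N^{-2k}}s\,|g(x,s)|^2ds\ge ck^{-2}\qquad\text{for all }x .$$
Summing over those $k$ with $2N^{-2k}\le t/2$ gives (17) for small $t$. ∎

**A cone in a flexible set.** Write
$$[A,R,\eta]=\big(A,\ A+R,\ \tfrac12|A|^2+\eta\big),\qquad \mathcal D_1P_*=[0,R_0,\eta_0].$$
Then $R_0\mathbf e_1=0$ and $\eta_0>0$. Let $\mathcal U_0$ be a flexible set containing this point, and let $O\Subset\mathcal U_0$ be a ball about it. By Lemma 4, $\mathcal U=\mathcal U_0\cup\mathcal R(O)$ is flexible.

Let $A$ and $p\in\mathbb R^m$ be small, and put $R=R_0+p\otimes\mathbf e_1$. By (4), $\pi_{\mathbf e_1}[A,R,\eta]=[A+p\otimes\mathbf e_1,0,0]$. Therefore
$$\Phi_{\mathbf e_1,1-\theta}[A,R,\eta]=\big[A+(1-\theta)p\otimes\mathbf e_1,\ \theta R,\ \theta\eta+\tfrac12\theta(1-\theta)|p|^2\big].$$
It follows that there is $\rho\in(0,1)$ such that
$$[A,\ \theta R_0+r\otimes\mathbf e_1,\ \theta\eta_0]\in\mathcal U\qquad\text{whenever }|A|\le\rho,\quad 0<\theta<1,\quad |r|\le\rho\theta.\tag{18}$$

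**The subsolution.** Identify $\mathbb C$ with $\mathbb R^2\subset\mathbb R^m$. All functions below depend only on $x=x_1$ and $t$.

Take $f,g,t_1$ from Lemma 11, and constants $M,\kappa>0$ to be chosen. Let $u_0$ be the mean-zero primitive of $Mf$, and put $v=\mathrm e^{t\Delta}u_0$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $[0,t_1/2]$ and to $0$ on $[t_1,\infty)$. Define
$$\beta(t)=\kappa\int_0^ts\zeta(s)\,ds,\qquad u=v+\beta v_{tt},\qquad r=M\beta'g,\qquad\theta=\frac1{\eta_0}\int_0^tr\cdot u_{xt}\,ds .$$
Then
$$u_t-u_{xx}=\beta'v_{tt}=r_x,\qquad u_x=v_x+M\beta g_t,\qquad u_{xt}=M(g+\beta'g_t+\beta g_{tt}).$$
The integral defining $\theta$ converges by (16). Since $R_0\mathbf e_1=0$, we have $\operatorname{div}(\theta R_0)=0$ and $R_0:Du_t=0$. So
$$(Du,B,e)=[Du,\ \theta R_0+r\otimes\mathbf e_1,\ \theta\eta_0]$$
satisfies (9) on $\mathbb T^n\times(0,\infty)$.

For $t\le t_1$ we have $\int_0^t\frac{ds}{s\ell(s)^2}\le C/\ell(t)$. Hence (16) gives
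$$\eta_0\theta=\kappa M^2\int_0^ts\zeta|g|^2\,ds+O\big(\kappa^2M^2/\ell(t)\big).$$
If $\kappa$ is below an absolute constant, (16) and (17) therefore yield
$$\frac{c\,\kappa M^2}{2\ell(t)}\le\eta_0\theta\le\frac{C\kappa M^2}{\ell(t)},\qquad |r|\le\frac{C\kappa M}{\ell(t)}\qquad(0<t\le t_1).$$
For $t\ge t_1$, we have $r=0$, and $\theta$ is independent of $t$. For all $t$, we have $|u_x|\le M\varepsilon+C\kappa M$.

First choose $M$ so large that $|r|\le\rho\theta$. This choice does not depend on $\kappa$ or $\varepsilon$. Then choose $\kappa$ and $\varepsilon$ so small that $\theta\le\frac12$ and $|u_x|\le\rho$. By (18), we obtain a $\mathcal U$-subsolution. The datum $u_0$ lies in $\mathcal X_{1/2}$ and is as small as we like in $C^1$.

As $t\to0$, we have $u\to u_0$ in $C^1$ and $e\to F(Du_0)$ uniformly. Integrating (10) over the torus gives (12) for $s>0$. Letting $s\to0$ gives $u_t\in L^2$, and gives (12) for $s=0$ with $e(0)=F(Du_0)$. Proposition 10 now provides infinitely many wild energy solutions with datum $u_0$. ∎

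## 7. Proof of Theorem 3(a)

Let $u$ be a dissipative solution. Put
$$v=\mathrm e^{t\Delta}u_0,\qquad w=u-v,\qquad g=Dv_t,\qquad\sigma=DF(Du).$$
Note that $|Dv|\le1$.

**Step 1: relative energy.** By (4),
$$\varrho:=F(Du)-Du:Dv+\tfrac12|Dv|^2\ \ge\ \tfrac12|Dw|^2 .$$
The function $\varrho$ is bounded. As $t\to0$, $Du(t)\rightharpoonup Du_0$ and $Dv(t)\to Du_0$ uniformly. Also $\mathcal E(u(t))\le\frac12\int|Du_0|^2$ for a.e. $t$. Hence $\varrho(t)\to0$ in $L^1$ as $t\to0$ outside a null set.

For $t>0$, the equations for $u$ and $v$ give, in distributions,
$$\partial_t(Du:Dv)=\operatorname{div}(Dv^Tu_t+\sigma^Tv_t)-2u_t\cdot v_t-(\sigma-Du):g .$$
Combine this with the local energy inequality for $u$ and the identity for $v$. The result is
$$\varrho_t+|w_t|^2\le\operatorname{div}\big((\sigma-Dv)^Tw_t\big)+(\sigma-Du):g .$$

Here $|\sigma-Dv|\le C|Dw|$. Moreover $\sigma-Du$ is bounded and vanishes unless $|Dw|\ge1$, so $|\sigma-Du|\le C\varrho$. Let $\theta$ be locally Lipschitz for $t>0$. Testing with $\mathrm e^\theta$ and using Young's inequality, we get, in distributions,
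$$\frac d{dt}\int\mathrm e^\theta\varrho\le\int\big(\theta_t+C_0|\nabla\theta|^2+C_0|g|\big)\,\mathrm e^\theta\varrho .\tag{19}$$
We will make the bracket nonpositive near $t=0$, with $\mathrm e^\theta$ dominated by an integrable function of $x$.

**Step 2: a Carleson estimate.** Regard all functions as periodic on $\mathbb R^n$, and let $\mathbb B_r$ denote any ball of radius $r\le1$. The kernel of $t\Delta\mathrm e^{t\Delta}$ has mean zero and is bounded by $C\sqrt t\,(\sqrt t+|y|)^{-n-1}$. Also $\ell(s)^{-\gamma}\le C(s/r)^{1/2}\ell(r)^{-\gamma}$ for $s\ge r$. These facts give $t|g|\le C\ell(t)^{-\gamma}$.

Subtract from $Du_0$ its value at the centre of $\mathbb B_r$, and split the result into its parts inside and outside $\mathbb B_{2r}$. By Plancherel's theorem, the inner part contributes at most $C\ell(r)^{-2\gamma}r^n$ to $\iint t|g|^2$. On $\mathbb B_r$, the outer part contributes at most $C\sqrt t\,\ell(r)^{-\gamma}/r$ to $t|g|$. This proves
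$$\int_0^\tau\!\!\int_{\mathbb B_r}t|g|^2\le C\ell(\tau)^{-2\gamma}r^n$$
for $\tau=r^2$. Covering by balls of radius $\sqrt\tau$ extends it to all $\tau\le r^2$.

Fix $b\in(1,2\gamma)$ and put $h=t\,\ell(t)^b|g|^2$. Summing over the ranges $2^j\ell(\tau)\le\ell(t)<2^{j+1}\ell(\tau)$ gives
$$th\le C\ell(t)^{b-2\gamma},\qquad\int_0^\tau\!\!\int_{\mathbb B_r}h\le C\ell(\tau)^{b-2\gamma}r^n\quad(\tau\le r^2).\tag{20}$$

We next replace $h$ by a slowly varying majorant. Put
$$W(t)=k_t*h(t/2),\qquad k_t(x)=t^{-n/2}\mathrm e^{-|x|/\sqrt t}.$$
Then $|\nabla W|\le W/\sqrt t$. Since $g(t)=\mathrm e^{t\Delta/2}g(t/2)$, Jensen's inequality gives $h\le C_1W$. By the arithmetic–geometric mean inequality,
$$|g|\le\frac1{t\,\ell(t)^b}+C_1W.\tag{21}$$

The bounds (20) also hold for $W$. For the second bound, use $k_t*\mathbf 1_{\mathbb B_r}(y)\le C\mathrm e^{-\operatorname{dist}(y,\mathbb B_r)/(2r)}$ for $t\le r^2$, and sum over a lattice of balls. Since $b<2\gamma$, for each $\varepsilon>0$ there is $t_0\in(0,\min(1,T))$ such that
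$$tW\le\varepsilon\quad(t\le t_0),\qquad\int_0^{\min(r^2,t_0)}\!\!\int_{\mathbb B_r}W\le\varepsilon r^n .\tag{22}$$

**Step 3: the weight.** Let $M=C_0C_1$. For $0<t\le t_0$ define
$$\theta(x,t)=C_0\int_t^{t_0}\frac{ds}{s\,\ell(s)^b}+M\int_t^{t_0}\Big(2-\sqrt{t/s}\Big)W(x,s)\,ds .$$
Put $Y=\int_t^{t_0}s^{-1/2}W\,ds$. By (22), $Y\le2\varepsilon/\sqrt t$. We compute
$$-\theta_t=\frac{C_0}{t\,\ell(t)^b}+MW+\frac{MY}{2\sqrt t},\qquad|\nabla\theta|^2\le4M^2Y^2\le\frac{8M^2\varepsilon\,Y}{\sqrt t}.$$
If $16C_0M\varepsilon\le1$, then (21) shows that the bracket in (19) is nonpositive on $(0,t_0)$.

**Step 4: integrability of the weight.** Since $b>1$, we have $\theta\le C+\Theta$, where $\Theta=2M\int_t^{t_0}W\,ds$. The function $\Theta$ is nonincreasing in $t$ and satisfies $|\nabla\Theta|\le4M\varepsilon/\sqrt t$. Consequently
$$\Theta(y,s)\le\Theta(x,t)+4M\varepsilon\qquad\text{if }s\ge t\text{ and }|x-y|\le\sqrt s .$$

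By Carleson's embedding theorem [St, Ch. II, §2], the second bound in (22) implies, for every Borel function $\varphi\ge0$,
$$\int_0^{t_0}\!\!\int_{\mathbb T^n}\varphi\,W\le C_n\varepsilon\int_{\mathbb T^n}\ \sup_{s<t_0,\ |x-y|<\sqrt s}\varphi(y,s)\,dx .$$
Apply this to $\varphi=\mathrm e^{\Theta}\mathbf 1_{\{s\ge t\}}$:
$$\int\mathrm e^{\Theta(t)}=|\mathbb T^n|+2M\int_t^{t_0}\!\!\int W\mathrm e^\Theta\le|\mathbb T^n|+2C_nM\varepsilon\,\mathrm e^{4M\varepsilon}\int\mathrm e^{\Theta(t)} .$$
For small $\varepsilon$, this gives $\int\mathrm e^{\Theta(t)}\le2|\mathbb T^n|$ for all $t\in(0,t_0)$. By monotone convergence, $\sup_t\mathrm e^{\theta(\cdot,t)}\in L^1(\mathbb T^n)$.

**Step 5: conclusion.** The function $\varrho(t)$ is bounded and tends to $0$ in measure as $t\to0$ outside a null set. By Step 4, $\int\mathrm e^\theta\varrho\to0$ along the same times. By Step 3, this quantity is essentially nonincreasing. Hence $\varrho=0$ on $(0,t_0)$.

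For $t\ge t_0/2$ the function $g$ is bounded. So (19) with $\theta=0$ and Gronwall's inequality give $\varrho=0$ on $(0,T)$. Thus $Du=Dv$. The equation then gives $u_t=v_t$, and therefore $u=v$. ∎
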